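\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\eps}{{\varepsilon}}
\DeclareMathOperator{\agr}{agr}

\begin{document}

\title[Weighted planes \& permutation codes]{A weighted product of planes, and the\\ size of permutation codes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every large $n$ we construct $n^{3/2}/200$ permutations of $n$ letters, any two of which agree in exactly one position. Equidistant permutation arrays of this order of size were known for the lengths $n=q^2+q+1$ with $q$ a prime power, while the bound for general $n$ was linear. It follows that there are permutation codes of length $n$, distance $n-1$ and size $\gg n^{3/2}$ for all $n$. This improves the exponent $1.0797$ of Bereg and Dukes, and is the bound that a positive answer to Erd\H{o}s' question on orthogonal Latin squares would give. We also show that the largest equidistant array with any fixed number $\lambda\ge3$ of agreements has order $n^2$.
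\end{abstract}

\maketitle

\section{Introduction}

An {\it equidistant permutation array} of length $n$ and index $\lambda$ is a set of permutations of $n$ letters, any two of which agree in exactly $\lambda$ positions. Let $R(n,\lambda)$ be the largest size of such a set. The problem of estimating $R(n,\lambda)$ goes back to Bolton \cite{Bolton} and Deza \cite{Deza}. Accounts of the subject may be found in van Rees \cite{vR} and Cameron \cite{Cameron}.

There is a simple upper bound. For $\lambda<n$, the permutation matrices of an array have the positive definite Gram matrix $(n-\lambda)I+\lambda J$, where $J$ is the all-ones matrix. They are therefore linearly independent, and
\begin{align}\label{eq:upper}
R(n,\lambda) \ \le \ n^2.
\end{align}
Latin squares give $R(n,0)=n$. At the other extreme, Vanstone \cite{Vanstone} determined $R(n,\lambda)$ when $\lambda$ is large in terms of $n-\lambda$. Here we are concerned with a fixed index $\lambda\ge1$ and growing length.

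The index $\lambda=1$ has received the most attention. Heinrich and van Rees \cite{HvR} proved
\begin{align}\label{eq:linear}
R(n,1) \ \ge \ 2n-4 \qquad (n\ge6).
\end{align}
For special lengths, finite geometry does much better (see \cite{vR}): if $q$ is a prime power, then
\begin{align}\label{eq:special}
R(q^2+q+1,1) \ \ge \ q^3+q^2.
\end{align}
Thus $R(n,1)$ is at least of order $n^{3/2}$ along a sparse sequence. To our knowledge, no superlinear bound valid for all $n$ has appeared.

We show that the order of magnitude in \eqref{eq:special} can be reached at every length, and that stronger bounds hold at every length once the index exceeds one.

\begin{theorem}\label{thm:main}
Fix $\eps>0$. The following bounds hold for all sufficiently large $n$.

\textnormal{(1) Index one:}
\begin{align*}
R(n,1) \ \ge \ \frac{n^{3/2}}{200}.
\end{align*}

\textnormal{(2) Indices two and three:}
\begin{align*}
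R(n,2) \ \ge \ n^{\frac{19}{10}-\eps},\qquad\qquad R(n,3) \ \ge \ \frac{n^2}{19}.
\end{align*}
Consequently $R(n,\lambda)\asymp n^2$ as $n\to\infty$, for every fixed $\lambda\ge3$.
\end{theorem}

Part (1) is our main result. It comes from a general construction, Theorem \ref{thm:product}, which turns a pair of weightings of the lines of a projective plane into an array of index one. Part (2) has a separate and shorter proof. It settles the order of magnitude of $R(n,\lambda)$ for each fixed $\lambda\ge3$. For $\lambda=1,2$ we do not close the gap to \eqref{eq:upper}.

\subsection{Application to permutation codes}

Let $M(n,n-1)$ be the largest size of a permutation code of length $n$ and Hamming distance at least $n-1$, that is, of a set of permutations any two of which agree in {\it at most} one position. One has $M(n,n-1)\le n(n-1)$, with equality when $n$ is a prime power \cite{FD}.

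For general $n$, lower bounds have come from the theory of Latin squares. If $N(n)$ is the maximum number of mutually orthogonal Latin squares of order $n$, then Colbourn, Kl\o ve, and Ling \cite{CKL} showed
\begin{align}\label{eq:CKL}
M(n,n-1) \ \ge \ n\,N(n).
\end{align}
Erd\H{o}s \cite{Erdos} asked whether $N(n)\gg n^{1/2}$. By \eqref{eq:CKL}, a positive answer would give $M(n,n-1)\gg n^{3/2}$. Since $M(n,n-1)\ge R(n,1)$, Theorem \ref{thm:main} yields this consequence unconditionally.

\begin{theorem}\label{thm:codes}
For all sufficiently large $n$,
\begin{align*}
M(n,n-1) \ \ge \ \frac{n^{3/2}}{200}.
\end{align*}
\end{theorem}

The table lists the earlier exponents $\theta$ for which $M(n,n-1)\ge n^{\theta-o(1)}$ as $n\to\infty$. All but the last were proved as bounds for $N(n)$, and are transferred by \eqref{eq:CKL}.

\vspace{1.5mm}
\begin{center}
\begin{tabular}{c|l|l}
Year & Author(s) & $\theta$\\
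\hline
1960 & Chowla--Erd\H{o}s--Straus \cite{CES} & $1.0109\cdots=1+1/91$\\
1964 & Rogers \cite{Rogers} & $1.0238\cdots=1+1/42$\\
1966 & Wang \cite{Wang} & $1.0384\cdots=1+1/26$\\
1974 & Wilson \cite{Wilson} & $1.0588\cdots=1+1/17$\\
1983 & Beth \cite{Beth} & $1.0675\cdots=1+1/14.8$\\
1985 & Lu \cite{Lu} & $1.0699\cdots=1+1/14.3$\\
2020 & Bereg--Dukes \cite{BD} & $1.0797$
\end{tabular}
\end{center}
\vspace{1.5mm}

These arguments write $n=mt+u$, combine designs of orders $m$, $m+1$, $t$, $u$, and use a sieve to keep the relevant orders free of small prime factors. Bereg and Dukes gain over the Latin square bounds by using the {\it partition and extension} method of Bereg, Morales, and Sudborough \cite{BMS} for the ingredient of order $m+1$. That method gives codes of size $\gg n^{3/2}$ when $n-1$ is a prime or the square of a prime power. Our construction does not pass through Latin squares, and it gives no new bound for $N(n)$.

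\subsection{Outline of main ideas in Theorem \ref{thm:main}}

A line of nonzero finite slope in $\F_t^2$ is the graph of a permutation, and two such lines share at most one point. The product construction, which goes back to MacNeish \cite{MacNeish}, replaces each point of $\F_q^2$ by a copy of $\F_t^2$. When $q\asymp t$, this gives a code of length $n=qt$ and size $\asymp n^{3/2}$.

To reach other lengths we let $t$ vary from point to point. As in the constructions of Wilson \cite{Wilson} and Brouwer--van Rees \cite{BvR}, this is done by attaching $w$ additional rows and $w$ additional columns to a line of the large plane. All the small planes along that line then share a block of $w^2$ cells, on which two permutations could acquire a second agreement. For Latin squares every cell has to be used, so one needs ingredients with a hole of order $w$, and then a design to fill the hole. For permutations we may leave the block empty, and discard those lines of the small planes which meet it. At most $w^2$ of the $t$ lines of each slope are lost. Hence the orders of the small planes may range over an interval of length comparable to $\sqrt t$, at the cost of a constant factor.

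This freedom is enough to represent every $n$. The length is essentially a sum of $q$ primes close to $n/q$. We are free to choose $q$, so we need primes only in {\it almost all} short intervals, and the exponent $3/2$ is unaffected by the largest gaps between primes.

For exact equidistance, any two of our lines in the large plane must meet, so we work projectively. If the rows were attached to one pencil of lines and the columns to another, then along the line common to both pencils every cell would be shared. We avoid this by distributing the rows and columns among many pencils, so that no small plane receives too many shared cells. This arrangement also leaves us free to choose the order of the small planes along the line at infinity, which takes care of the parity of $n$.

For part (2), we place two or three affine groups of different prime degrees side by side, labelled so that their deviations from equidistance cancel. Cells joining two different blocks are then unused, and we use them to lengthen the array.

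\section*{Notation}

The symbols $O$, $o$, $\ll$, $\gg$, $\asymp$ have their usual meanings. We write $\F_q$ for the field with $q$ elements, $\varphi$ for Euler's function, and $\pi(x;r,a)$ for the number of primes $p\le x$ with $p\equiv a\pmod r$. The indicator $\1_E$ equals $1$ if the statement $E$ holds, and $0$ otherwise.

It is convenient to regard a permutation of length $n$ as a bijection from an $n$-set $X$ of {\it rows} to an $n$-set $Y$ of {\it columns}. Elements of $X\times Y$ are {\it cells}. We identify a bijection with its graph, so that the number of agreements of $\sigma$ and $\tau$ is
\begin{align*}
\agr(\sigma,\tau) = |\sigma\cap\tau|.
\end{align*}

\section{Technical setup and results}

\subsection{Weights on a projective plane}

Let $\Pi$ be a finite projective plane. A {\it weight} on $\Pi$ is a function $\alpha$ from the lines of $\Pi$ to the nonnegative integers. For a point $P$ we put
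\begin{align*}
\widehat{\alpha}(P) = \sum_{L\ni P}\alpha(L),\qquad\qquad |\alpha| = \sum_L\alpha(L).
\end{align*}
Given a set $\LL$ of lines, let $d(P)$ be the number of lines of $\LL$ through $P$. We call $P$ {\it covered} if $d(P)\ge1$.

\begin{definition}[admissible]\label{def:admissible}
Let $\alpha,\beta$ be weights on $\Pi$, let $\LL$ be a nonempty set of lines, and let $k\ge1$ be an integer. The triple $(\alpha,\beta,\LL)$ is {\bf $k$-admissible} if
\begin{enumerate}
\item $\alpha(\ell)=\beta(\ell)=0$ for every $\ell\in\LL$,
\item at every covered point $P$ we have $\widehat{\alpha}(P)=\widehat{\beta}(P)$, and the common value $t(P)$ is a prime power,
\item at every covered point $P$ we have
\begin{align*}
d(P) \ \le \ t(P)-k \qquad\text{and}\qquad \sum_{L\ni P}\alpha(L)\beta(L) \ \le \ t(P)-k.
\end{align*}
\end{enumerate}
\end{definition}

Nothing is required at the points which are not covered. The following construction is proved in \S\ref{sec:product}.

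\begin{theorem}[Weighted product]\label{thm:product}
If $(\alpha,\beta,\LL)$ is $k$-admissible and $n=|\alpha|$, then
\begin{align*}
R(n,1) \ \ge \ k\,|\LL|.
\end{align*}
\end{theorem}

In \S\ref{sec:weights} we exhibit admissible weights, and obtain the next bound.

\begin{proposition}\label{prop:weights}
Let $q$, $t_\infty$, and $t_z$ $(z\in\F_q)$ be prime powers. Let $m,g,k$ be integers with $1\le k<t_\infty$, such that
\begin{align}\label{eq:conditions}
m\le t_z\le m+g\quad(z\in\F_q),\qquad 2m\le q,\qquad t_\infty+g(g+1)+k\le m.
\end{align}
Then for $n=t_\infty+\sum_{z\in\F_q}t_z$ we have
\begin{align*}
R(n,1) \ \ge \ k\,(m-k)\,(t_\infty-k).
\end{align*}
\end{proposition}

\subsection{Primes in short intervals}

We collect here the results on primes that we use. The first is the prime number theorem for almost all short intervals, in progressions to a fixed modulus. The exponent $1/6$ comes from Huxley's zero density estimate \cite{Huxley}. The statement is a special case of the results of Koukoulopoulos \cite{Kouk}, and we need it only for intervals of length about $X^{2/5}$.

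\begin{theorem}[see \cite{Kouk}]\label{thm:almostall}
Fix an integer $r\ge1$ and real numbers $\theta>\frac16$ and $\eta,A>0$. Let $X^\theta\le H\le X$. Then all but $O(X/(\log X)^A)$ integers $x\in[X,2X]$ satisfy
\begin{align*}
\max_{(a,r)=1}\Big|\pi(x+H;r,a)-\pi(x;r,a)-\frac{H}{\varphi(r)\log X}\Big| \ \le \ \frac{\eta H}{\log X}.
\end{align*}
\end{theorem}

We also use the Brun--Titchmarsh inequality of Montgomery and Vaughan \cite{MV}: for $x>0$, $H>r$, and $(a,r)=1$,
\begin{align}\label{eq:BT}
\pi(x+H;r,a)-\pi(x;r,a) \ \le \ \frac{2H}{\varphi(r)\log(H/r)}.
\end{align}
The last two results enter only into part (2) of Theorem \ref{thm:main}.

\begin{theorem}[Jia \cite{Jia}]\label{thm:Jia}
Fix $\eps,A>0$. For all but $O(X/(\log X)^A)$ integers $x\in[X,2X]$, the interval $[x,x+x^{\frac1{20}+\eps}]$ contains a prime.
\end{theorem}

\begin{theorem}[Matom\"aki--Maynard--Shao \cite{MMS}]\label{thm:MMS}
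Fix $\theta>\frac{11}{20}$. Every sufficiently large odd integer $N$ is a sum of three primes, each within $N^\theta$ of $N/3$.
\end{theorem}

\section{The weighted product}\label{sec:product}

We first construct the permutations that will be placed at a single point of $\Pi$.

\begin{lemma}\label{lem:local}
Let $X,Y$ be sets of the same prime power size $t$, and let $F\subset X\times Y$. Let $d,k\ge1$ satisfy $d\le t-k$ and $|F|\le t-k$, and let $e\in\{0,1\}$. Then there are bijections $\sigma_{i,j}:X\to Y$ $(1\le i\le d,\ 1\le j\le k)$, all disjoint from $F$, such that for $(i,j)\ne(i',j')$,
\begin{align*}
\agr(\sigma_{i,j},\sigma_{i',j'}) \ = \
\begin{cases}
1 & \text{if } i\ne i',\\
e & \text{if } i=i'=1,\\
0 & \text{if } i=i'>1.
\end{cases}
\end{align*}
\end{lemma}
\begin{proof}
Identify $X$ and $Y$ with $\F_t$, and consider the bijections $x\mapsto ax+b$ with $a\ne0$. Two of these agree exactly once if their slopes differ, and two distinct ones of equal slope are disjoint. In particular each cell of $F$ lies on just one map of each slope, so every slope has at least $t-|F|\ge k$ maps disjoint from $F$.

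If $e=0$, give each $i$ its own slope, and let $\sigma_{i,1},\ldots,\sigma_{i,k}$ be distinct maps of that slope disjoint from $F$. If $e=1$, do the same for $i>1$. Then choose $k$ further slopes, and let $\sigma_{1,j}$ be a map of the $j$th of these slopes disjoint from $F$. In both cases we use at most $d-1+k\le t-1$ slopes, so enough are available.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:product}]
We take as rows and columns the sets
\begin{align*}
X=\{(L,i):1\le i\le\alpha(L)\},\qquad Y=\{(L,i):1\le i\le\beta(L)\},
\end{align*}
where $L$ runs over the lines of $\Pi$. We say that $(L,i)$ lies {\it over} $L$. For a point $P$, let $X_P\subset X$ and $Y_P\subset Y$ consist of the rows and columns lying over lines through $P$. If $P$ is covered, then $|X_P|=|Y_P|=t(P)$ by condition (2) of Definition \ref{def:admissible}.

Let $\ell\in\LL$. By condition (1) no row or column lies over $\ell$, and every other line meets $\ell$ in exactly one point. Hence we have partitions
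\begin{align}\label{eq:partition}
X=\bigsqcup_{P\in\ell}X_P,\qquad\qquad Y=\bigsqcup_{P\in\ell}Y_P.
\end{align}
In particular $|Y|=|X|=n$.

Call a cell {\it degenerate} if its row and column lie over the same line. A nondegenerate cell, with row over $L$ and column over $L'\neq L$, belongs to $X_P\times Y_P$ for exactly one point, namely $P=L\cap L'$. Let $F_P$ be the set of degenerate cells in $X_P\times Y_P$. At a covered point, condition (3) gives
\begin{align*}
|F_P| \ = \ \sum_{L\ni P}\alpha(L)\beta(L) \ \le \ t(P)-k.
\end{align*}

The incidence graph of $\Pi$ is regular and bipartite, so it has a perfect matching. We may therefore choose a point $P_\ell\in\ell$ for each $\ell\in\LL$, with distinct lines receiving distinct points.

Now apply Lemma \ref{lem:local} at each covered point $P$, to the sets $X_P,Y_P,F_P$, with the index $i$ running over the $d(P)$ lines of $\LL$ through $P$. If $P=P_\ell$ for some $\ell$, we list $\ell$ first and take $e=1$. Otherwise we take $e=0$. This gives bijections
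\begin{align*}
\sigma^P_{\ell,j}:X_P\to Y_P\qquad(P\in\ell\in\LL,\ \ 1\le j\le k)
\end{align*}
containing no degenerate cell, such that for $(\ell,j)\ne(\ell',j')$ and $P\in\ell\cap\ell'$,
\begin{align}\label{eq:localagr}
\agr(\sigma^P_{\ell,j},\sigma^P_{\ell',j'}) \ = \
\begin{cases}
1 & \text{if }\ell\ne\ell',\\
\1_{P=P_\ell} & \text{if }\ell=\ell'.
\end{cases}
\end{align}

For $\ell\in\LL$ and $1\le j\le k$, define
\begin{align*}
\tau_{\ell,j} \ = \ \bigcup_{P\in\ell}\sigma^P_{\ell,j}.
\end{align*}
By \eqref{eq:partition} this is a bijection from $X$ to $Y$. A cell common to $\sigma^P_{\ell,j}$ and $\sigma^{P'}_{\ell',j'}$ is nondegenerate, which forces $P=P'$. Therefore
\begin{align}\label{eq:globalagr}
\agr(\tau_{\ell,j},\tau_{\ell',j'}) \ = \ \sum_{P\in\ell\cap\ell'}\agr(\sigma^P_{\ell,j},\sigma^P_{\ell',j'}).
\end{align}
Suppose $(\ell,j)\ne(\ell',j')$. If $\ell\ne\ell'$, the sum in \eqref{eq:globalagr} has a single term, which equals $1$ by \eqref{eq:localagr}. If $\ell=\ell'$, then $P_\ell$ contributes $1$ and all other points contribute $0$. Since $n\ge2$, the $k|\LL|$ bijections $\tau_{\ell,j}$ are distinct, and they form an array of index one.
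\end{proof}

\begin{remark}
Theorem \ref{thm:product} cannot give more than $n^{3/2}$. Let $\Pi$ have order $q$, and fix $\ell\in\LL$. By \eqref{eq:partition} we have $\sum_{P\in\ell}t(P)=n$. Hence $k\le n/(q+1)$ and $|\LL|\le\sum_{P\in\ell}d(P)\le n$. As also $|\LL|\le(q+1)^2$, we get $|\LL|\le(q+1)\sqrt n$, and so $k|\LL|\le n^{3/2}$.
\end{remark}

\section{Admissible weights}\label{sec:weights}

\begin{proof}[Proof of Proposition \ref{prop:weights}]
Let $\Pi$ be the affine plane $\F_q^2$ completed by the line $L_\infty$ at infinity. By \eqref{eq:conditions} we have $k<t_\infty<m\le q/2$. So we may choose disjoint sets $S,A\subset\F_q\setminus\{0\}$, and disjoint sets $Z,B\subset\F_q$, with
\begin{align*}
|S|=m,\qquad |A|=m-k,\qquad |Z|=t_\infty,\qquad |B|=t_\infty-k.
\end{align*}
Call the points $(z,0)$ with $z\in Z$ {\it marked}, and let $\mu(L)$ be the number of marked points on a line $L$. An unmarked point is joined to each marked point by exactly one line, so
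\begin{align}\label{eq:marked}
\widehat{\mu}(P)=t_\infty\qquad\text{for every unmarked point }P.
\end{align}
Let $w(L)=t_z-m$ if $L$ is the vertical line $x=z$, and let $w(L)=0$ for all other lines. Thus $0\le w\le g$. We define
\begin{align*}
\alpha(L) & \ = \ \1_{L\text{ has slope in }S} \ + \ t_\infty\1_{L=L_\infty} \ + \ w(L),\\
\beta(L) & \ = \ (m-t_\infty)\1_{L\text{ has slope }0} \ + \ \mu(L) \ + \ w(L),
\end{align*}
where only nonvertical affine lines are considered to have a slope. Note that
\begin{align*}
|\alpha| \ = \ mq+t_\infty+\sum_{z\in\F_q}(t_z-m) \ = \ n.
\end{align*}
Let $\LL$ consist of the $(m-k)(t_\infty-k)$ lines
\begin{align*}
y=a(x-b)\qquad(a\in A,\ b\in B).
\end{align*}
By Theorem \ref{thm:product}, it remains to check that $(\alpha,\beta,\LL)$ is $k$-admissible.

A line of $\LL$ has slope outside $S\cup\{0\}$, and it meets the axis $y=0$ only in the unmarked point $(b,0)$. So $\alpha$ and $\beta$ vanish on $\LL$, which is condition (1). This also shows that covered points are unmarked. We verify conditions (2) and (3) at a covered point $P$ in two cases.

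\vspace{1em}
\noindent
{\bf CASE 1: $P$ is an affine point, on the line $x=z$.}
\vspace{.5em}

There is one line of each slope through $P$. Using \eqref{eq:marked}, we find
\begin{align*}
\widehat{\alpha}(P)=m+(t_z-m)=t_z,\qquad \widehat{\beta}(P)=(m-t_\infty)+t_\infty+(t_z-m)=t_z.
\end{align*}
Moreover $d(P)\le|A|=m-k\le t_z-k$.

The lines through $P$ with $\alpha(L)\ne0$ are those with slope in $S$, and possibly the vertical line. On the former we have $\alpha(L)\beta(L)=\mu(L)$, and these values sum to at most $t_\infty$ by \eqref{eq:marked}. The vertical line contains at most one marked point, so there $\alpha(L)\le g$ and $\beta(L)\le g+1$. Hence by \eqref{eq:conditions},
\begin{align*}
\sum_{L\ni P}\alpha(L)\beta(L) \ \le \ t_\infty+g(g+1) \ \le \ m-k \ \le \ t_z-k.
\end{align*}

\vspace{.5em}
\noindent
{\bf CASE 2: $P$ lies on $L_\infty$.}
\vspace{.5em}

Since $P$ is covered, the lines through $P$ are $L_\infty$ and the $q$ lines of some slope $a\in A$. On $L_\infty$ we have $(\alpha,\beta)=(t_\infty,0)$, and on the other lines we have $(\alpha,\beta)=(0,\mu)$. So $\widehat{\alpha}(P)=\widehat{\beta}(P)=t_\infty$ by \eqref{eq:marked}, and $\sum_{L\ni P}\alpha(L)\beta(L)=0$. Finally $d(P)=|B|=t_\infty-k$.

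\vspace{.5em}
Thus conditions (2) and (3) hold at every covered point.
\end{proof}

\section{Lower bound for index one}

To apply Proposition \ref{prop:weights} to a given length, we need the following representation by primes.

\begin{proposition}\label{prop:primes}
For every sufficiently large $n$, there are an odd prime $q$ and positive integers $m,g$ with
\begin{align*}
\tfrac32\sqrt n<q\le\tfrac85\sqrt n,\qquad m\le n/q\le m+g,\qquad g\le 3n^{1/5},
\end{align*}
such that every odd integer in $[n-q,n]$ is a sum of exactly $q$ primes from $[m,m+g]$, with repetitions allowed.
\end{proposition}

\subsection{Lemmas}

\begin{lemma}\label{lem:sums}
Let $\PP$ be a set of odd integers with least element $m$ and greatest element $m+g$, and suppose that the differences of its elements have greatest common divisor $2$. Let $q\ge1$ and $N\equiv q\pmod 2$ be integers with
\begin{align*}
qm+g^2 \ \le \ N \ \le \ q(m+g)-g^2.
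\end{align*}
Then $N$ is a sum of exactly $q$ elements of $\PP$.
\end{lemma}
\begin{proof}
The residues of the numbers $p-m$, for $p\in\PP$, generate the group $2\Z/g\Z$ of order $g/2$. Every element of this group is a sum of at most $g/2$ of these generators, since a shortest such sum has distinct partial sums. As $N-qm$ is even, we may write
\begin{align*}
N-qm \ = \ \sum_{h=1}^{j}(p_h-m) \ + \ ig
\end{align*}
with $0\le j\le g/2$, $p_h\in\PP$, and $i\in\Z$. The sum over $h$ lies in $[0,g^2/2]$, while $g^2\le N-qm\le qg-g^2$. Hence $0\le i\le q-g$, and so $i+j\le q$. Thus $N$ is the sum of $p_1,\ldots,p_j$, of $i$ copies of $m+g$, and of $q-i-j$ copies of $m$.
\end{proof}

For the rest of this section put
\begin{align*}
X=\tfrac12\sqrt n,\qquad\qquad H=\lfloor n^{1/5}\rfloor,
\end{align*}
so that $\log H=(\frac25+o(1))\log X$. Call an integer $x\in[X,2X]$ {\it good} if each of the $16$ reduced classes modulo $60$ contains at least $\frac{9}{10}\cdot\frac{H}{16\log X}$ primes from $(x,x+H]$. By Theorem \ref{thm:almostall}, all but $O(X/(\log X)^2)$ integers in $[X,2X]$ are good.

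\begin{lemma}\label{lem:gcd}
If $n$ is sufficiently large and $x$ is good, then the differences of the primes in $(x,x+H]$ have greatest common divisor $2$.
\end{lemma}
\begin{proof}
Let $D$ be the greatest common divisor, which is even. The interval contains primes congruent to $1$ and to $-1$ modulo $60$, so $D$ is not divisible by $3$, $4$, or $5$. If $D>2$, it follows that $D$ has a prime factor $r\ge7$. Then the primes of the interval, which number at least $\frac9{10}H/\log X$, all lie in one class modulo $r$.

If $r>(\log X)^2$, this class contains at most $H/r+1=o(H/\log X)$ integers of the interval. If $r\le(\log X)^2$, the class is reduced, and by \eqref{eq:BT} it contains at most
\begin{align*}
\frac{2H}{6\log(H/r)} \ \le \ \Big(\frac56+o(1)\Big)\frac{H}{\log X}
\end{align*}
primes of the interval. Since $\frac56<\frac9{10}$, both cases are impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:primes}]
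There are $\gg X/\log X$ primes $q$ in $(\frac32\sqrt n,\frac85\sqrt n]$, and for each of them
\begin{align}\label{eq:range}
\tfrac58\sqrt n \ \le \ n/q \ < \ \tfrac23\sqrt n.
\end{align}
Put $y=\lfloor n/q\rfloor$. By \eqref{eq:range}, both $y-2-H$ and $y+1$ lie in $[X,2X]$. For two such primes $q<q'$ we have $n/q-n/q'\ge 2n/(qq')>\frac34$, so each value of $y$ arises from at most two primes. We may therefore choose $q$ so that $y-2-H$ and $y+1$ are both good.

Let $\PP$ be the set of primes in
\begin{align*}
(y-2-H,\ y-2] \ \cup \ (y+1,\ y+1+H],
\end{align*}
and let $m$ and $m+g$ be its least and greatest elements. Both intervals contain primes, so
\begin{align*}
m\le n/q-2,\qquad m+g\ge n/q+1,\qquad g\le 2H+3\le 3n^{1/5}.
\end{align*}
In particular $g^2\le q$ for large $n$. Hence every $N\in[n-q,n]$ satisfies
\begin{align*}
qm+g^2 \ \le \ n-q \ \le \ N \ \le \ n \ \le \ q(m+g)-g^2.
\end{align*}
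By Lemma \ref{lem:gcd}, the differences of the elements of $\PP$ have greatest common divisor $2$. Since $q$ is odd, Lemma \ref{lem:sums} applies to every odd $N$ in this range.
\end{proof}

\subsection{Completing the proof of Theorems \ref{thm:main}(1) and \ref{thm:codes}}

Let $n$ be large, and take $q,m,g$ from Proposition \ref{prop:primes}. By \eqref{eq:range},
\begin{align}\label{eq:msize}
\big(\tfrac58-o(1)\big)\sqrt n \ \le \ m \ < \ \tfrac23\sqrt n \ < \ q/2.
\end{align}
The interval $(m/3,2m/3]$ contains both a power of $2$ and an odd prime. Let $t_\infty$ be the former if $n$ is odd, and the latter if $n$ is even. Then $n-t_\infty$ is odd and lies in $[n-q,n]$. So there are primes $t_z\in[m,m+g]$, indexed by $z\in\F_q$, with
\begin{align*}
n \ = \ t_\infty+\sum_{z\in\F_q}t_z.
\end{align*}

Take $k=\lfloor m/6\rfloor$. Since $g(g+1)=O(n^{2/5})=o(m)$, we have
\begin{align*}
t_\infty+g(g+1)+k \ \le \ \big(\tfrac56+o(1)\big)m \ \le \ m.
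\end{align*}
Thus the conditions \eqref{eq:conditions} hold. Proposition \ref{prop:weights} and \eqref{eq:msize} now give
\begin{align*}
R(n,1) \ \ge \ \Big(\frac m6-1\Big)\cdot\frac{5m}{6}\cdot\frac m6 \ \ge \ \Big(\frac5{216}\cdot\frac{125}{512}-o(1)\Big)n^{3/2}.
\end{align*}
The constant is $625/110592>1/200$. This proves part (1) of Theorem \ref{thm:main}, and with it Theorem \ref{thm:codes}. \qed

\section{Lower bounds for higher index}

Part (2) of Theorem \ref{thm:main} will be deduced from the following construction.

\begin{proposition}\label{prop:higher}
Let $\lambda\in\{2,3\}$, let $q_1,\ldots,q_\lambda\ge5$ be primes, and put $s=\min_i q_i-3$. If $0\le u\le s$ is an integer and $n=u+\sum_{i=1}^\lambda(q_i+1)$, then
\begin{align*}
R(n,\lambda) \ \ge \ \frac{s^2}{u^2+1}.
\end{align*}
\end{proposition}

\subsection{Prolongation of affine maps}

We use the classical operation of {\it prolongation} from the theory of Latin squares \cite{DK}, which moves the cells of a transversal into a new row and a new column. The extension step of \cite{BMS} is of the same kind.

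For $a\in\F_q\setminus\{0,1\}$ and $b\in\F_q$, let $\rho_{a,b}$ be the permutation of $\F_q\cup\{\infty\}$ which exchanges $b$ and $\infty$, and sends every other $x$ to $a(x-b)+b$.

\begin{lemma}\label{lem:rho}
If $(a,b)\ne(a',b')$, then
\begin{align*}
\agr(\rho_{a,b},\rho_{a',b'}) \ = \ 1-\1_{a=a'}+\1_{b=b'}.
\end{align*}
\end{lemma}
\begin{proof}
If $b=b'$, then $a\ne a'$, and the two permutations agree precisely at $b$ and $\infty$. Suppose $b\ne b'$. Then they disagree at $b$, $b'$, and $\infty$. At any other $x$ they agree if and only if
\begin{align*}
a(x-b)+b \ = \ a'(x-b')+b'.
\end{align*}
If $a=a'$ this equation has no solution, because $a\ne1$. If $a\ne a'$ it has exactly one. That solution is neither $b$ nor $b'$, since these are the unique fixed points of the two affine maps.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:higher}]
Let $G=\Z/s\Z$. Put $V=G^2$ if $\lambda=2$, and $V=\{v\in G^3:v_1+v_2+v_3=0\}$ if $\lambda=3$. We read subscripts of coordinates modulo $\lambda$. Then $|V|=s^2$, and for each $i$ the pair $(v_i,v_{i+1})$ determines $v\in V$.

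Let $\Omega_1,\ldots,\Omega_\lambda$ be disjoint sets, with $\Omega_i$ a copy of $\F_{q_i}\cup\{\infty\}$. Choose injections
\begin{align*}
a_i:G\to\F_{q_i}\setminus\{0,1\},\qquad\qquad b_i:G\to\F_{q_i}.
\end{align*}
For $v\in V$, let $\sigma_v$ be the permutation of $\bigcup_i\Omega_i$ acting on $\Omega_i$ as $\rho_{a_i(v_i),\,b_i(v_{i+1})}$. For $v\ne v'$, Lemma \ref{lem:rho} gives
\begin{align}\label{eq:telescope}
\agr(\sigma_v,\sigma_{v'}) \ = \ \sum_{i=1}^\lambda\big(1-\1_{v_i=v_i'}+\1_{v_{i+1}=v_{i+1}'}\big) \ = \ \lambda.
\end{align}

We now adjoin new letters $\omega_1,\ldots,\omega_u$. For $1\le j\le u$, put
\begin{align*}
x_j(v)=b_1(v_2)+\frac{j}{a_1(v_1)-1}\in\Omega_1,\qquad y_j(v)=b_2(v_3)+\frac{j}{a_2(v_2)-1}\in\Omega_2.
\end{align*}
Since $j$ is nonzero modulo $q_1$ and $q_2$, these are the unique finite elements of $\Omega_1$ and $\Omega_2$, respectively, which $\sigma_v$ translates by $j$. For fixed $v$, these $2u$ elements are distinct. Writing $x_j=x_j(v)$ and $y_j=y_j(v)$, we obtain a permutation $\tau_v$ of length $n$ from $\sigma_v$ by making, for every $j$, the replacement of cells
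\begin{align*}
(x_j,\,x_j+j),\ \ (y_j,\,y_j+j)\qquad\longrightarrow\qquad(\omega_j,\,x_j+j),\ \ (y_j,\,\omega_j),\ \ (x_j,\,y_j+j).
\end{align*}
Let $C_v=\{(x_j,y_j+j):1\le j\le u\}\subset\Omega_1\times\Omega_2$ be the set of new cells of the third kind.

For finite $x\in\Omega_1$, the permutation $\tau_v$ contains $(\omega_j,x+j)$ if and only if $\sigma_v$ contains $(x,x+j)$. Likewise for finite $y\in\Omega_2$, it contains $(y,\omega_j)$ if and only if $\sigma_v$ contains $(y,y+j)$. So the replacement relocates these cells in the same way for every $v$, and \eqref{eq:telescope} gives
\begin{align}\label{eq:cross}
\agr(\tau_v,\tau_{v'}) \ = \ \lambda+|C_v\cap C_{v'}|\qquad(v\ne v').
\end{align}
Join distinct $v,v'\in V$ by an edge if $C_v\cap C_{v'}\ne\emptyset$. By \eqref{eq:cross}, an independent set of this graph gives an array of index $\lambda$. By Tur\'an's theorem, it suffices to choose the injections so that the average degree is at most $u^2$.

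Fix $a_i,b_i$ for $i\ne2$, and choose $a_2,b_2$ independently and uniformly at random. Fix $v\in V$ and $1\le j,l\le u$. We bound the expected number of $v'\ne v$ satisfying both
\begin{align}\label{eq:collision}
x_l(v')=x_j(v)\qquad\text{and}\qquad y_l(v')+l=y_j(v)+j.
\end{align}
The first equation does not involve $a_2,b_2$, and it determines $v_2'$ from $v_1'$. So it holds for at most $s$ elements $v'$. For each of these with $v'\ne v$, the second equation reads
\begin{align}\label{eq:second}
b_2(v_3')+\frac{l\,a_2(v_2')}{a_2(v_2')-1} \ = \ b_2(v_3)+\frac{j\,a_2(v_2)}{a_2(v_2)-1}.
\end{align}
If $v_3'\ne v_3$, condition on $a_2$ and $b_2(v_3)$. Then $b_2(v_3')$ is uniform over $q_2-1$ values, at most one of which satisfies \eqref{eq:second}. If $v_3'=v_3$, then $v_2'\ne v_2$, and we condition on $b_2$ and $a_2(v_2)$. Then $a_2(v_2')$ is uniform over $q_2-3$ values. At most one of these satisfies \eqref{eq:second}, since $a\mapsto la/(a-1)$ is injective.

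In both cases \eqref{eq:second} has probability at most $1/s$. So the expected number of solutions $v'\ne v$ of \eqref{eq:collision} is at most $1$. Summing over $j$ and $l$, every vertex has expected degree at most $u^2$. Hence some choice of $a_2,b_2$ gives average degree at most $u^2$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}(2)}

For index three, choose $u\in\{0,1\}$ so that $n-3-u$ is odd. By Theorem \ref{thm:MMS} we may write $n-3-u=q_1+q_2+q_3$ with primes $q_i=(\frac13+o(1))n$. Proposition \ref{prop:higher} gives
\begin{align*}
R(n,3) \ \ge \ \Big(\frac1{18}-o(1)\Big)n^2,
\end{align*}
which exceeds $n^2/19$ for large $n$. Adjoining a letter fixed by every permutation shows that $R(n+1,\lambda+1)\ge R(n,\lambda)$. Hence $R(n,\lambda)\ge R(n-\lambda+3,3)\gg n^2$ for each fixed $\lambda\ge3$, and \eqref{eq:upper} supplies the matching upper bound.

For index two we may assume $\eps<1$. Put $U=\lceil n^{\frac1{20}+\frac\eps3}\rceil$. As $q_1$ runs over the primes in $(n/4,n/3]$, the number $x=n-2-U-q_1$ takes $\gg n/\log n$ distinct values in $[n/2,n]$. By Theorem \ref{thm:Jia}, for one of these values the interval $[x,x+U]$ contains a prime $q_2$. Then $u=n-2-q_1-q_2$ lies in $[0,U]$, and Proposition \ref{prop:higher} gives
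\begin{align*}
R(n,2) \ \ge \ \frac{(n/4-3)^2}{U^2+1} \ \ge \ n^{\frac{19}{10}-\eps}
\end{align*}
for large $n$. \qed

\begin{remark}
The loss at index two comes only from our knowledge of the primes. Proposition \ref{prop:higher} gives $R(n,2)\gg n^2$ whenever $n-2$ or $n-3$ is a sum of two primes exceeding $n/4$, as is expected for all large $n$.
\end{remark}

\end{document}
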